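\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cR}{\mathcal R}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The hard edge tacnode process for every $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ squared Bessel paths with a repulsion of strength $\beta$, a common starting point and a common ending point. The case $\beta=2$ is that of non-intersecting paths, and $\beta=1,4$ describe real and quaternion Wishart matrices. When the region filled by the paths is tangent to the hard edge, we prove that the paths near the point of tangency converge locally uniformly in distribution. This holds for every $\beta>0$, every index $\alpha>-1$ and every temperature. It extends the construction of the hard edge tacnode process by Delvaux and Vet\H o from $\beta=2$ and integer $\alpha$ to the full range of parameters. The proof compares the paths with Dyson's Brownian motion and controls their drift through a dual particle system at parameter $4/\beta$.
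\end{abstract}

\section{Introduction}

A tacnode forms in a system of non-intersecting paths when two regions filled by the paths touch. The process seen at such a point was found for random walks by Adler, Ferrari and van Moerbeke \cite{AFvM}, and for Brownian bridges in \cite{DKZ,Joh,FV12}.

For squared Bessel paths one region is enough, because it can touch the line $x=0$. Delvaux \cite{D} obtained the single-time kernel at this hard edge tacnode, for every index $\alpha>-1$, from a $4\times4$ Riemann--Hilbert problem. The multi-time process was constructed by Delvaux and Vet\H o \cite{DV} for non-negative integer $\alpha$. Their kernel involves the inverse of an $\alpha\times\alpha$ Schur complement, which they prove to exist when the temperature $\sigma$ is large. The values $\alpha=\pm1/2$ were treated by Liechty and Wang \cite{LW}, and $\alpha=1/2$ also by Ferrari and Vet\H o \cite{FV17}, who discuss it as a conditioned Airy process.

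All of these results use determinantal formulas. Non-intersecting squared Bessel paths describe complex Wishart matrices \cite{KO}, and they are the case $\beta=2$ of a family of diffusions which also contains the real Wishart process \cite{Bru}. At a soft edge the multi-time limit is now known for every $\beta>0$: it is the Airy$_\beta$ line ensemble of Gorin, Xu and Zhang \cite{GXZ} and of Huang and Zhang \cite{HZ}. We know of no earlier result on the hard edge tacnode for any $\beta\ne2$.

Our main result, Theorem~\ref{thm:main}, constructs the hard edge tacnode process for all $\beta>0$, $\alpha>-1$ and $\sigma\in\R$, as a locally uniform limit of the paths. This includes the regimes in which the paths collide with each other or hit the hard edge.

The proof has the following steps. Away from the hard edge, the square roots of the paths have an explicit density with respect to a bridge of Dyson's Brownian motion. For $\beta\neq2$ this density contains a long-range interaction between the paths and their mirror images. We cancel its linear part by a drift whose supremum is integrable in time. This is a dynamical version of the transport method for $\beta$-ensembles \cite{BFG}. What remains is a continuous functional on paths that stay close to their classical positions. To show that the squared Bessel paths do stay close, we write their drift as the mean field of a second particle system, by the $\beta\leftrightarrow4/\beta$ duality \cite{Kan,BF}. That system evolves autonomously, and we follow it along characteristics as in \cite{HL,AH}.

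We now define the model. Fix $\beta>0$ and $\alpha>-1$, and put $\theta=\beta/2$. Consider
\begin{equation}\label{sde}
\mathrm dX_i=2\sqrt{X_i}\ud W_i+\Big(2(\alpha+1)+2\beta\sum_{j\ne i}\frac{X_i}{X_i-X_j}\Big)\ud t,\qquad 0\le X_1\le\dots\le X_n .
\end{equation}
This equation has a unique strong solution from every initial state. Its drift is locally integrable in time, and the collision times have measure zero \cite{LMS}. The process is reversible for the weight $\prod x_i^\alpha\prod_{i<j}|x_i-x_j|^\beta$. With respect to this weight, the transition density from $x$ to $(b,\dots,b)$ is, as a function of $x$, proportional to
\begin{equation}\label{h}
e^{-\sum x_i/2t}\,h(bx/t^2),\qquad h(x)={}_0F_1\big(\alpha+1+(n-1)\theta;\,x/4\big).
\end{equation}
Here ${}_0F_1$ is the hypergeometric function of $n$ variables with Jack parameter $1/\theta$ \cite{BF,Ros}, and the generator of \eqref{sde} maps $h$ to $nh/2$. By the \emph{squared Bessel paths from $a$ to $b$} we mean the bridge on $[0,1]$ from $(a,\dots,a)$ to $(b,\dots,b)$ obtained by the Doob transform with \eqref{h}. Its time reversal is the bridge from $b$ to $a$. For $\beta=2$ this is the model of \cite{DV}.

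Section~\ref{s:main} contains the results. The statements for finite $n$ are derived in Section~\ref{s:finite}. The limit is taken in Section~\ref{s:asymp}, using a rigidity theorem which is proved in Section~\ref{s:rigid}. Estimates for the Gaussian and Laguerre ensembles are collected in the appendix.

\section{Main results}\label{s:main}

\subsection{Density of the squared Bessel paths}

Put $k=\alpha+1/2$, $g=\theta(\theta-1)$ and
\[
\omega=(\beta n)^{-1/3},\quad \varrho=\omega^{-2},\quad w=\big(2\sqrt{ab}/\omega\big)^{1/2},\quad v_t=\omega we^{\omega t},\quad \ell(t)=w\cosh\omega t-\varrho .
\]
For the paths from $a$ to $b$ and $t\in\R$, define
\begin{equation}\label{coord}
r_i(t)=\sqrt{\frac{X_i(s)}{2\omega s(1-s)}},\qquad \frac s{1-s}=\sqrt{\frac ab}\,e^{2\omega t}.
\end{equation}
The law $\Q$ of $r$ depends on $a,b$ only through $ab$, and it is invariant under $t\mapsto-t$. By It\^o's formula,
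\begin{equation}\label{B}
\mathrm dr_i=\mathrm dW_i+\Big(\frac k{r_i}+\sum_{j\ne i}\Big(\frac\theta{r_i-r_j}+\frac\theta{r_i+r_j}\Big)-\omega r_i+U_i\Big)\ud t
\end{equation}
with $U_i=\partial_{r_i}\log h(v_t^2r^2)$. When $r_1$ can vanish, \eqref{B} is shorthand for the equation for $r_i^2$.

Let $\lambda^0_1\le\dots\le\lambda^0_n$ be the stationary Dyson Brownian motion \cite{CL}
\begin{equation}\label{A}
\mathrm d\lambda^0_i=\mathrm dW_i+\Big(\sum_{j\ne i}\frac\theta{\lambda^0_i-\lambda^0_j}-\omega(\lambda^0_i-\varrho)\Big)\ud t ,
\end{equation}
and let $\P$ be the law of $r^0=\ell+\lambda^0$. The semicircle law of mass $n$ for \eqref{A} is
$\rho(\mathrm d\lambda)=\frac\omega{\pi\theta}\sqrt{\lambda(2\varrho-\lambda)}\ud\lambda$ on $[0,2\varrho]$.
We define its quantiles by $\rho([0,\gamma(y)])=y$ and write $\gamma_i=\gamma(i)$.

\begin{proposition}\label{prop:density}
On the event that $r_1(t)>0$ for all $t$, the density $\mathrm d\Q/\mathrm d\P$ is a constant multiple of $\exp(-\int_\R V(r(t))\ud t)$, where
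\[
V(r)=\frac{k(k-1)}2\sum_i\frac1{r_i^2}+g\sum_{i<j}\frac1{(r_i+r_j)^2}.
\]
\end{proposition}

The double sum is absent exactly when $\beta=2$.

\subsection{Hard edge tacnode process}

\begin{definition}
Let $N=\beta n/4$, $q>0$ and $\sigma\in\R$. The \emph{tacnode scaling} is
\[
a=2qN\Big(1-\frac\sigma{2N^{2/3}}\Big),\qquad b=2q^{-1}N\Big(1-\frac\sigma{2N^{2/3}}\Big),\qquad \kappa=\frac q{(1+q)^2}N^{-1/3}.
\]
\end{definition}

For $\beta=2$ this is the scaling of \cite{DV}. We say that a sequence of laws of paths \emph{converges} if it converges weakly for the topology of locally uniform convergence of each coordinate. The process $\lambda^0$ converges to a stationary limit $\mathcal A$, which is the Airy$_\beta$ line ensemble up to a reflection and a change of units \cite{GXZ,HZ}.

\begin{theorem}\label{thm:main}
Let $\beta>0$, $\alpha>-1$ and $\sigma\in\R$.
\begin{enumerate}
\item Under the tacnode scaling, the paths
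\[
t\mapsto\frac1{2\kappa}X_i\Big(\frac q{1+q}+\kappa t\Big),\qquad i=1,2,\dots,
\]
converge as $n\to\infty$. The limit $\mathcal T=\mathcal T^{\alpha,\beta,\sigma}$ does not depend on $q$.
\item Almost surely,
\[
\sup_{i\ge1,\,t\in\R}\ (1+|t|)^{-1/5}\Big|2\sqrt{\mathcal T_i(t)}-\tfrac12t^2-\tfrac12(3\pi\beta i)^{2/3}\Big|<\infty .
\]
\item As $T\to\pm\infty$, the paths $2\sqrt{\mathcal T_i(T+t)}-\frac12(T+t)^2+\sigma$ converge to $2^{2/3}\mathcal A_i(2^{-1/3}t)$.
\end{enumerate}
\end{theorem}

By parts 2 and 3, both $\beta$ and $\sigma$ can be read off from the law of $\mathcal T$. For $\beta=2$, integer $\alpha$ and any $\sigma$ covered by \cite{DV}, the process $\mathcal T$ is the determinantal process of that paper, since both are limits of the same sequence. No invertibility assumption is needed here.

\begin{corollary}
Fix an integer $\nu\ge0$. Let the real components of an $n\times(n+\nu)$ real, complex or quaternion matrix perform independent standard Brownian motions. Suppose that all singular values start at $\sqrt a$ and are conditioned to equal $\sqrt b$ at time $1$. Then the squared singular values converge under the tacnode scaling to $\mathcal T^{\alpha,\beta,\sigma}$, with $\beta=1,2,4$ respectively and $\alpha=\beta(\nu+1)/2-1$.
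\end{corollary}

Indeed, the squared singular values of the unconditioned matrix solve \eqref{sde}.

\begin{remark}
Theorem~\ref{thm:main} concerns the paths. We do not obtain a closed formula for the correlation functions of $\mathcal T$.
\end{remark}

From now on the tacnode scaling is in force and $n$ is large. Then $\varrho-w\to2^{-2/3}\sigma$, so that $\ell(t)\to t^2/2-2^{-2/3}\sigma$ and $\ell(t)\ge t^2/3-C$. The constants $c,C$ do not depend on $n$. For a path $r$ we write $\lambda_i=r_i-\ell$ and
\[
\|r\|_*=\sup_{i,t}\ (1+|t|)^{-1/5}|\lambda_i(t)-\gamma_i| .
\]
A sequence of laws is \emph{rigid} if $\|r\|_*$ is tight. We show in Proposition~\ref{prop:gauss} that $\P$ is rigid.

\begin{theorem}[Rigidity]\label{thm:rigid}
The laws $\Q$ are rigid. If $r$ and $r^0$ are driven by the same Brownian motions, then for every $\delta>0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\ \Pr\Big(\sup_{t\le-T}\max_i|r_i(t)-r_i^0(t)|>\delta\Big)=0 .
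\]
\end{theorem}

\section{Derivation of the density and of comparison inequalities}\label{s:finite}

\subsection{Proof of Proposition~\ref{prop:density}}

We write $\equiv$ for equality up to a function of $t$ alone. Put
\[
\mathcal G=\partial_t+\frac12\sum_i\partial_i^2+\sum_i\Big(\sum_{j\ne i}\frac\theta{r_i-r_j}-\omega r_i+v_t\Big)\partial_i,\qquad \cR[H]=\mathcal GH+\frac12|\nabla H|^2 .
\]
Thus $\mathcal G$ is the space-time generator of $r^0$. Let
\[
H_0=k\sum_i\log r_i+\theta\sum_{i<j}\log(r_i+r_j)-v_t\sum_ir_i .
\]
Adding the drift $\nabla(H_0+G)$ to the equation for $r^0$ gives \eqref{B} with $U=\nabla G$. In $\cR[H_0]$ the three-body terms cancel, and so do the terms $1/(r_ir_j)$. This leaves $\cR[H_0]\equiv V$. Hence, with $\mathcal L$ the generator of \eqref{B} for $U=0$,
\begin{equation}\label{RV}
\cR[H_0+G]-V\equiv e^{-G}(\partial_t+\mathcal L)e^G .
\end{equation}
In particular $\tau_t=e^{H_0}h(v_t^2r^2)$ satisfies $\cR[\log\tau_t]\equiv V$.

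By the formulas of Girsanov and It\^o, changing the added drift from $\nabla H$ to $\nabla H'$ on $[t_1,t_2]$, for symmetric $H,H'$, produces the density
\begin{equation}\label{girs}
\exp\Big([H'-H]_{t_1}^{t_2}-\int_{t_1}^{t_2}(\cR[H']-\cR[H])\ud t\Big).
\end{equation}
This holds on the event that the paths stay positive. It holds without restriction if $H-H_0$ and $H'-H_0$ are smooth functions of $t$ and the $r_i^2$.

Take $H=0$ and $H'=\log\tau_t$. The boundary term at $-\infty$ is deterministic, because $e^{\omega t}r_i(t)\to w/2$ under both laws. So on $(-\infty,t]$ the density is proportional to $\tau_t(r(t))\exp(-\int_{-\infty}^tV)$. By \eqref{h}, the ratio of the densities of $r(t)$ under $\Q$ and $\P$ is proportional to $\tau_t\tau_{-t}$. Divide by this ratio and reverse time. For the future of the path given $r(t)$, on the event that it stays positive, we obtain
\begin{equation}\label{future}
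\mathrm d\Q(\,\cdot\mid r(t))=\frac{c_{n,t}}{\tau_t(r(t))}\exp\Big(-\int_t^\infty V\Big)\ud\P(\,\cdot\mid r(t)).
\end{equation}
The product of the formulas for the past and the future is the assertion. \qed

\subsection{Comparison with Dyson's Brownian motion}

The interaction in \eqref{A} depends only on differences, and $1/(\lambda_i-\lambda_j)$ increases in $\lambda_j$. Hence, if two systems with this interaction are driven by the same noise, the interaction does not increase their largest coordinate difference. We call this the \emph{maximum principle}. Here is a version for \eqref{B}. Fix an integer $i_0\ge1+1/\theta$.

\begin{lemma}\label{lem:comp}
Let $r$ solve \eqref{B} with some drift $U$. Suppose that its law is locally absolutely continuous with respect to the case $U=0$, possibly with a larger $\alpha$. Drive $r^0$ by the same noise, and let $\Delta^+$ and $\Delta^-$ be the maximum and the minimum of $r_j-r_j^0$. For almost every $t$ the following holds, with $i$ the extremal index.
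\begin{enumerate}
\item If $r^0_1+\Delta^\pm>0$, then
\[
\pm(\dot\Delta^\pm+\omega\Delta^\pm)\le\pm\Big(\frac k{r_i}+\sum_{j\ne i}\frac\theta{r_i+r_j^0+\Delta^\pm}+U_i-v_t\Big).
\]
\item If $\Delta^-<-r^0_{i_0}$, then
\[
\dot\Delta^-+\omega\Delta^-\ge\sum_{j\ge i_0,\,j\ne i}\frac\theta{r_i+r_j}+U_i-v_t .
\]
\end{enumerate}
On the time sets in question $\Delta^\pm$ is locally absolutely continuous.
\end{lemma}

\begin{proof}
The difference $r_i-r_i^0$ is absolutely continuous as long as $r_i>0$. The interaction $2\theta r_i/(r_i^2-r_j^2)$ increases in $r_j$, and replacing $r_j$ by $r_j^0+\Delta^\pm$ proves part 1.

In part 2 we have $i>i_0$, since $r\ge0$. The path $r_{i_0}$ never vanishes. Indeed, suppose that $m\ge i_0$ and that either $m=n$ or $X_{m+1}$ never vanishes in \eqref{sde}. Near zero, $X_1+\dots+X_m$ is then, up to a change of measure, a squared Bessel process of dimension $2m(\alpha+1)+\beta m(m-1)>2$. So $X_m$ never vanishes, and we use downward induction. Now apply the maximum principle to the terms $\theta/(r_i-r_j)$, and note that $k/r_i+\sum_{j<i_0}\theta/(r_i+r_j)\ge0$.
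\end{proof}

The deterministic approximation to $U_i$ under $\Q$ will be $\bar U_t(r_i)$, where
\[
\bar U_t(y)=v_t-\int\frac{\theta\,\rho(\mathrm d\lambda)}{y+\ell(t)+\lambda}
=v_t-\omega\big(z-\sqrt{z^2-\varrho^2}\big),\qquad z=y+w\cosh\omega t .
\]
We use it for $y\ge y_t:=y_*+\ell(t)/2$, with a large constant $y_*$. It converges locally uniformly as $n\to\infty$.

Suppose that $t$ is bounded and $\|r^0\|_*\le K$. Since $\int(1+\lambda)^{-2}\rho(\mathrm d\lambda)\le C$, a bounded displacement of the particles changes the following sums by a bounded amount:
\begin{align}
\sum_j\frac\theta{r_i+r^0_j+\Delta^+}&\le v_t-\bar U_t(r_i)+C&&\text{if }r_i\ge y_t,\ \Delta^+\ge1+|r_1^0|,\label{up}\\
\sum_{j\ge i_0,\,j\ne i}\frac\theta{r_i+r_j}&\ge v_t-\bar U_t(r_i\vee y_t)-C&&\text{if }\Delta^+\le K .\label{low}
\end{align}

\section{Asymptotic analysis for the hard edge tacnode}\label{s:asymp}

We pass from $\P$ to $\Q$ through two intermediate laws. The law $\P^\Psi$ accounts for the long-range part of $V$, and $\P^T$ also feels the hard edge during the time $[-T,T]$. We often use the following fact: a sequence of laws converges if, for every $\delta>0$, it is eventually within Prokhorov distance $\delta$ of a convergent sequence.

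\subsection{Regular functionals}

Call a sequence of functionals $\Phi_n$ \emph{regular} on a closed set of paths if two conditions hold on that set. First, $\Phi_n$ is bounded on $\{\|r\|_*\le K\}$ for each $K$, uniformly in $n$. Second, $\Phi_n(r^n)$ converges whenever $r^n$ converges with $\|r^n\|_*$ bounded. We use the same word for functions of $(t,r(t))$ on bounded time intervals, and we ignore additive deterministic terms. The time integral of such a function over a bounded interval is regular.

\begin{lemma}\label{lem:transfer}
Let $I\subset\R$ be closed, $m(r)=\inf_Ir_1$ and $c_0<c_1$. Let $\mu_n$ and $\nu_n$ be rigid, with $\mu_n$ convergent, and suppose that
\[
\liminf\mu_n(m\ge c_1)>0,\qquad \limsup\nu_n(m<c_1)<\delta<1 .
\]
Suppose also that on $\{m\ge c_0\}$ the density $\mathrm d\nu_n/\mathrm d\mu_n$ is proportional to $e^{\Phi_n}$ with $\Phi_n$ regular. Then $\nu_n$ is eventually within total variation distance $\delta$ of a convergent sequence.
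\end{lemma}

\begin{proof}
Let $\chi$ be continuous with $1_{[c_1,\infty)}\le\chi\le1_{[c_0,\infty)}$. Reweight $\mu_n$ by $\chi(m)\min(e^{\Phi_n},A)$ and normalize. For large $A$ the result is within $\delta$ of $\nu_n$, because $\nu_n$ is rigid. The weight is bounded, and it converges along convergent sequences with bounded $\|\cdot\|_*$ to a function of the limiting path. That function has positive expectation. The Skorokhod representation of $(r,\|r\|_*)$ along subsequences shows that the reweighted laws converge.
\end{proof}

Put $\tm=\sum_i\delta_{\lambda_i}-\rho$ and $d=2+t^2+|\lambda|$, and let $d'$ be the same quantity for $\lambda'$. We have
\begin{equation}\label{quant}
\langle f,\tm\rangle=\int_0^n\int_{\gamma(y)}^{\lambda_{\lceil y\rceil}}f'(\lambda)\ud\lambda\ud y,
\end{equation}
and there is a similar formula for $\langle\mathsf K,\tm^{\otimes2}\rangle$ in terms of $\partial_\lambda\partial_{\lambda'}\mathsf K$. Since $\gamma(y)\ge cy^{2/3}$, both expressions are regular provided that these derivatives converge as $n\to\infty$ and
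\begin{equation}\label{crit}
|f'|\le Cd^{-2}\log^2d,\qquad |\partial_\lambda\partial_{\lambda'}\mathsf K|\le C(dd')^{-2}\log d\,\log d' .
\end{equation}

\subsection{Removing the long-range interaction}

For a function $f_t(\lambda)$ let $S_f=\sum_if_t(\lambda_i)$ and $\mathsf K_f=(f'(\lambda)-f'(\lambda'))/(\lambda-\lambda')$. Expanding around $\rho$ gives
\begin{equation}\label{RS}
\cR[S_f]\equiv\Big\langle(\partial_t+\mathcal L_0)f+\frac{1-\theta}2f''+\frac12f'^2,\tm\Big\rangle+\frac\theta2\langle\mathsf K_f,\tm^{\otimes2}\rangle,
\end{equation}
where, using $\theta\int\rho(\mathrm d\lambda')/\lambda'=\omega\varrho$,
\[
\mathcal L_0f(\lambda)=\theta\int\Big(\mathsf K_f(\lambda,\lambda')+\frac{f'(\lambda)}{\lambda'}\Big)\rho(\mathrm d\lambda')-\omega\lambda f'(\lambda).
\]
Put $\psi_t(\lambda)=g\int(\lambda+\lambda'+2\hat\ell)^{-2}\rho(\mathrm d\lambda')$, where $\hat\ell=\ell(t)\vee1$. When $\ell(t)\ge1$ we have in the same way
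\begin{equation}\label{Vexp}
V\equiv\Big\langle\psi_t+\frac{g'}{(\lambda+\ell)^2},\tm\Big\rangle+\frac g2\Big\langle\frac1{(\lambda+\lambda'+2\ell)^2},\tm^{\otimes2}\Big\rangle,\qquad g'=\frac{k(k-1)}2-\frac g8 .
\end{equation}
Only the term $\psi_t$ is problematic, and we cancel it.

\begin{lemma}\label{lem:Psi}
There is a function $\Psi_t(\lambda)$, smooth in $\lambda$ and $C^1$ in $t$, with $\Psi_t(0)=0$, such that
\[
|\partial_\lambda^m\Psi|\le C_md^{-m}\log d\quad(m\ge1),\qquad(\partial_t+\mathcal L_0)\Psi\equiv\psi_t\quad\text{for }\lambda\ge-c(1+t^2).
\]
These derivatives and $\partial_t\Psi'$ converge locally uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\mathsf z(s)=\varrho(\cosh\omega s-1)$. From the Stieltjes transform of $\rho$ one finds that $\phi=\log(\lambda+\mathsf z(s))$ satisfies $\partial_s\phi=\mathcal L_0\phi+\omega$ for $s>0$. So, up to constants, the evolution generated by $\mathcal L_0$ maps $\log(\lambda+z)$ to $\log(\lambda+\zeta_s(z))$, where
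\[
\zeta_s(z)=\mathsf z(\mathsf z^{-1}(z)+s)=z\cosh\omega s+\mathsf z(s)+\sqrt{z^2+2\varrho z}\,\sinh\omega s .
\]
Since $(\lambda+z)^{-2}=-\partial_z^2\log(\lambda+z)$, Duhamel's formula gives the solution
\[
\Psi_t'(\lambda)=g\int_t^\infty\mathrm dt'\int\rho(\mathrm d\lambda')\,\partial_z^2\frac1{\lambda+\zeta_{t'-t}(z)}\bigg|_{z=\lambda'+2\hat\ell(t')} .
\]
Here $z\ge c(1+\lambda'+t'^2)$. On the disc of radius $z/2$ around $z$ we have $\Re\zeta_s\ge(z+s^2)/2$. Hence $|\lambda+\zeta_{t'-t}|\ge c(d+z)$ on that disc, if $\lambda\ge-2c(1+t^2)$ and $c$ is small.

By Cauchy's estimate, the integrand for $\partial_\lambda^m\Psi$ is at most $Cz^{-2}(d+z)^{-m}$. The set $\{\lambda'+t'^2\le y\}$ has $\rho(\mathrm d\lambda')\mathrm dt'$-measure at most $Cy^2$. So the integral is at most $C\int_1^\infty y^{-1}(d+y)^{-m}\ud y\le Cd^{-m}\log d$. Convergence follows by domination, since $\zeta_s(z)\to(\sqrt{2z}+s)^2/2$. Finally, cut $\Psi'$ off smoothly between $-2c(1+t^2)$ and $-c(1+t^2)$. This does not affect the equation above $-c(1+t^2)$.
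\end{proof}

The kernel $\mathsf K_\Psi$ satisfies \eqref{crit}. For comparable $d$ and $d'$ this follows from the bound on the fourth derivative of $\Psi$, and otherwise from differentiating the quotient. Put $S=S_\Psi$, and let $\P^\Psi$ be the law obtained from $\P$ by adding the drift $\nabla S$ on the whole time axis.

\begin{proposition}\label{prop:PPsi}
The laws $\P^\Psi$ are rigid and converge, and $\liminf\P^\Psi(\inf_\R r_1\ge4)>0$.
\end{proposition}

\begin{proof}
By the maximum principle, the process with the added drift stays within $\int\|\Psi'_t\|_\infty\ud t\le C$ of $r^0$. So the first and the last assertions follow from Proposition~\ref{prop:gauss}.

Let $f'$ be $\Psi'$ smoothly cut off to $|t|,|\lambda|\le R$, with $f=0$ for large $\lambda$. The law with the drift $\nabla S_f$ is rigid for the same reason. Its density with respect to $\P$ is $\exp(-\int\cR[S_f])$. The exponent is regular by \eqref{RS}, because $(\mathcal L_0f)'=O(\lambda^{-2})$. Hence this law converges, by Lemma~\ref{lem:transfer} with $I$ empty.

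By the maximum principle and Gronwall's inequality, the processes with the drifts $\nabla S$ and $\nabla S_f$ differ by at most
\[
\exp\Big(\int\|\Psi_t''\|_\infty\ud t\Big)\int\|\Psi_t'-f_t'\|_\infty\ud t .
\]
This tends to zero as $R\to\infty$, uniformly in $n$.
\end{proof}

\subsection{Adding the hard edge}

Let $\varphi$ be smooth, with $0\le\varphi'\le1$, $\varphi(y)=3/2$ for $y\le1$ and $\varphi(y)=y$ for $y\ge2$. Write $\varphi_i=\varphi(r_i)\ge r_i$. Fix $T$ and define
\[
H=S\quad\text{for }|t|\ge T,\qquad H=H_0(t,r)+(S-H_0)(t,\varphi(r))\quad\text{for }|t|<T .
\]
The two expressions agree when $r_1\ge2$. For $|t|<T$, adding the drift $\nabla H$ gives \eqref{B} with
\begin{equation}\label{Uref}
U_i=\varphi'(r_i)\Big(v_t-\frac k{\varphi_i}-\sum_{j\ne i}\frac\theta{\varphi_i+\varphi_j}+\Psi_t'(\varphi_i-\ell)\Big).
\end{equation}

Choose $l\in(2,3)$ which is not an atom of the limiting law of $r_1(-T)$ under $\P^\Psi$. Let $\P^T$ follow $\P^\Psi$ conditioned on $r_1(-T)>l$ up to time $-T$, and let it continue with the added drift $\nabla H$.

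For small $\eps$, let $\P^{T,\eps}$ have the further drift $2\chi(r_i/\eps)/r_i$ for $|t|<T$. Here $0\le\chi\le1$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. This drift replaces $\alpha$ by $\alpha+2$ near the hard edge. It is the gradient of a function $H_\eps$ that vanishes when $r_1\ge\eps$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item For $|t|<T$, let $B$ be $H-S$ or $H+H_\eps-S$. Then $B$ and $\cR[S+B]-\cR[S]$ are regular on $\{r_1\ge c\}$ for every $c>0$.
\item The function $\cR[H]-V$ is regular on $\{r_1\ge0\}$ for $|t|<T$, and on $\{r_1\ge2\}$ for bounded $|t|\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of particles below $3$ is bounded. Choose a level in $(2,3)$ at a distance bounded below from all of them, and call the particles below it near and the others far. Put
\[
D(y)=v_t-\sum_{j\text{ far}}\frac\theta{y+r_j}.
\]
This function and its derivatives are regular, as one sees by comparing with $\bar U_t$ and using \eqref{crit}. Sums of smooth functions that are $O(r_j^{-2})$ are regular too. Now
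\[
B=\sum_{i\text{ near}}\int_{r_i}^{\varphi_i}D(y)\ud y+(\text{a function of $t$ and the near particles}).
\]
The term $v_t$ and the far particles together give a near particle the drift $D(-r_i)$. Also $\partial_jB=O(r_j^{-2})$ for far $j$, and
\[
\mathcal GD(y)=DD'+\omega(yD)'+\sum_{j\text{ far}}O(r_j^{-3}).
\]
Since $\cR[S+B]-\cR[S]=\cR[B]+\nabla S\cdot\nabla B$, part 1 follows.

For part 2, first consider $\cR[S]-V(\varphi(r))$, and expand $V(\varphi(r))$ as in \eqref{Vexp}. The linear term coming from its double sum differs from $\psi_t$, for large $\lambda$, by a function with derivative $O(\lambda^{-5/2})$. So $\cR[S]-V(\varphi(r))$ is regular, by \eqref{RS}, Lemma~\ref{lem:Psi} and \eqref{crit}. This settles $|t|\ge T$.

For $|t|<T$ the remainder is $\cR[H]-\cR[S]-V(r)+V(\varphi(r))$. It consists of terms of the kind treated in part 1. By \eqref{RV} it has no singularity at the hard edge. Indeed, $U_i=0$ for $r_i\le1$, and the singular terms combine into $kU_i/r_i$ and the divided differences $(r_iU_i-r_jU_j)/(r_i^2-r_j^2)$.
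\end{proof}

\begin{proposition}\label{prop:PT}
The laws $\P^T$ are rigid and converge.
\end{proposition}

\begin{proof}
\emph{Step 1: rigidity.} We treat $\P^T$ and $\P^{T,\eps}$ together, uniformly in $\eps$. By the maximum principle it suffices to show that $\Delta^\pm$ are tight on $[-T,T]$.

If $r^0_1+\Delta^+\ge2$, then $\varphi_j\le r_j^0+\Delta^+$ for all $j$. Part 1 of Lemma~\ref{lem:comp} and \eqref{Uref} then give $\dot\Delta^++\omega\Delta^+\le C$. So $\Delta^+$ is tight from above. Since $\varphi_j\ge r_j$, the right-hand side in part 2 of the lemma is at least
\[
(1-\varphi'(r_i))\Big(\sum_{j\ge i_0,\,j\ne i}\frac\theta{r_i+r_j}-v_t\Big)-C .
\]
The first factor vanishes for $r_i\ge2$, so this is bounded below by \eqref{low}. Hence $\Delta^-$ is tight from below.

In the next two steps we stop the processes when $\max_i|\lambda_i-\gamma_i|$ exceeds a large $K$. The constants may depend on $K$ and $T$.

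\emph{Step 2: convergence of $\P^{T,\eps}$.} Write $x_i=r_i^2$. If $f$ is constant on $[1,\infty)$, then the drift of $\sum f(x_i)$ on $[-T,T]$ is
\begin{multline}\label{lyap}
\sum_i\Big(2x_if''(x_i)+\big(2\alpha+2+4\chi(r_i/\eps)-2\omega x_i\big)f'(x_i)\Big)\\
+2\beta\sum_{i<j}\frac{x_if'(x_i)-x_jf'(x_j)}{x_i-x_j}.
\end{multline}
If $xf'$ is non-decreasing near zero, the double sum is at least $-C$, because $\sum(1+x_j)^{-1}\le C$.

Take $f\le0$, equal to $\log x$ near zero and to $0$ on $[1,\infty)$. Then \eqref{lyap} is at least $-C_\eps$, so $C_\eps(T-t)-\sum f(x_i)$ is a non-negative supermartingale. Hence $\inf_{[-T,T]}r_1$ is bounded away from zero in probability, uniformly in $n$. Lemma~\ref{lem:transfer} now applies to the conditioned $\P^\Psi$ and $\P^{T,\eps}$, with $I=[-T,T]$ and small $c_0<c_1$. Its hypotheses hold by \eqref{girs}, part 1 of Lemma~\ref{lem:local} and Proposition~\ref{prop:PPsi}. Thus $\P^{T,\eps}$ converges.

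For later use, take instead $f=(x+\eps^2)^\nu$ near zero, with $\max(0,-\alpha)<\nu<1$, cut off to zero on $[1,\infty)$. Each $x_i\le\eps^2$ contributes at least $c\eps^{2\nu-2}$ to \eqref{lyap}, and the rest is at least $-C$. So, up to the stopping time,
\begin{equation}\label{occ}
\E\int\#\{i:r_i\le\eps\}\ud t\le C\eps^{2-2\nu}.
\end{equation}

\emph{Step 3: removing $\eps$.} Let $\mathsf x$ be smooth and strictly increasing on $[0,\infty)$, with $\mathsf x(y)=y^2$ near $0$, $\mathsf x'>0$ on $(0,\infty)$ and $\mathsf x'=1$ on $[1,\infty)$. Under $\P^T$, the variables $z_i=\mathsf x(r_i)$ solve $\mathrm dz_i=\mathsf x'(r_i)\ud W_i+b_i(t,z)\ud t$ on $[-T,T]$. By \eqref{B} and \eqref{Uref}, $b_i$ increases in $z_j$ for $j\ne i$. The pair terms in $\sum_ib_i$ have the kernel
\[
\theta\,\frac{2y\mathsf x'(y)-2y'\mathsf x'(y')}{y^2-y'^2}-\theta\,\frac{\varphi'(y)+\varphi'(y')}{\varphi(y)+\varphi(y')} .
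\]
It is smooth in $(y^2,y'^2)$ and vanishes for $y,y'\ge2$. For $y\le2$ it equals $\theta(1-\varphi'(y))/y'+O(y'^{-2})$, and this expansion can be differentiated. The leading term combines with $v_t\sum\varphi'(r_i)\equiv-v_t\sum(1-\varphi'(r_i))$ to give the bounded quantity $D(0)$. Hence $\sum_ib_i$ is Lipschitz in the $\ell^1$ norm, with a constant independent of $n$.

Couple $\P^T$ and $\P^{T,\eps}$ with the same past and the same noise. By monotonicity, as in \cite{CT},
\[
\sum_i\operatorname{sgn}(z_i-z_i^\eps)\big(b_i(z)-b_i(z^\eps)\big)\le\sum_i\big(b_i(z\vee z^\eps)-b_i(z\wedge z^\eps)\big)\le CL,
\]
where $L=\sum|z_i-z_i^\eps|$. The diffusion coefficient is H\"older continuous of order $1/2$ in $z_i$, so the differences have no local time at zero \cite[Ch.~IX.3]{RY}. Therefore
\[
\mathrm dL\le\big(CL+4\#\{i:r_i^\eps\le\eps\}\big)\ud t+\text{a martingale increment}.
\]
By \eqref{occ}, Gronwall's inequality and the maximal inequality, $\sup_{[-T,T]}L\to0$ in probability as $\eps\to0$, uniformly in $n$. After time $T$ the largest coordinate difference grows at most by the factor $\exp\int\|\Psi''_t\|_\infty\ud t$. So $\P^T$ converges.
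\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $I=\{|t|\ge T\}$. Apply \eqref{girs} on $(-\infty,T]$ and use \eqref{future} after time $T$. The factors $\tau_T$ cancel, and $S(t,r(t))\to0$ as $t\to\pm\infty$. So on $\{\inf_Ir_1\ge3\}$ the density $\mathrm d\Q/\mathrm d\P^T$ is proportional to
\[
e^{\Phi_n},\qquad\Phi_n=\int_\R(\cR[H]-V)\ud t .
\]

We claim that $\Phi_n$ is regular. Bounded times are covered by Lemma~\ref{lem:local}. If $\|r\|_*\le K$ and $|t|$ is large, we subtract \eqref{Vexp} from \eqref{RS}. The term $\psi_t$ cancels, and
\[
\cR[H]-V\equiv\Big\langle\frac{1-\theta}2\Psi''+\frac12\Psi'^2-\frac{g'}{(\lambda+\ell)^2},\tm\Big\rangle+\frac12\Big\langle\theta\mathsf K_\Psi-\frac g{(\lambda+\lambda'+2\ell)^2},\tm^{\otimes2}\Big\rangle .
\]
The first test function has derivative $O(d^{-3}\log^2d)$, and the kernel satisfies \eqref{crit}. We have $\int d^{-2}\log d\ \rho(\mathrm d\lambda)\le C|t|^{-1}\log|t|$, and the displacements in \eqref{quant} are $O(|t|^{1/5})$. So the right-hand side is $O(|t|^{-8/5}\log^2|t|)$, uniformly in $n$. This is integrable, which proves the claim.

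By Theorem~\ref{thm:rigid}, $\limsup\Q(\inf_Ir_1<4)$ is arbitrarily small when $T$ is large. Moreover $\P^T(\inf_Ir_1\ge4)\ge\P^\Psi(\inf_\R r_1\ge4)$, which is bounded below. Lemma~\ref{lem:transfer} and Proposition~\ref{prop:PT} now show that $\Q$ converges. Let $r^\infty$ have the limiting law.

We have $\omega=(4N)^{-1/3}$. By \eqref{coord}, the paths in part 1 therefore converge to
\[
\mathcal T_i(t)=2^{-2/3}r_i^\infty(2^{-1/3}t)^2 .
\]
The law $\Q$ does not depend on $q$, and so neither does $\mathcal T$. Part 2 follows from rigidity, since $2^{2/3}\gamma_i\to\frac12(3\pi\beta i)^{2/3}$. Part 3 follows from the second statement of Theorem~\ref{thm:rigid} and time reversal. \qed

\section{Rigidity of the squared Bessel paths}\label{s:rigid}

Theorem~\ref{thm:rigid} follows from an estimate on the drift in \eqref{B} under $\Q$. For $t\le0$ put
\[
J_t=[y_t,4\varrho e^{-\omega t}],\qquad\mathsf e(t)=\max\big\{|U_i-\bar U_t(r_i)|:r_i\in J_t\big\},
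\]
where the maximum of the empty set is zero.

\begin{proposition}\label{prop:drift}
We have $U_i\ge0$. If $y_*$ is large enough, then $\E\,\mathsf e(t)\le C(1+|t|)^{-3/2}$ for $t\le0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We work on the event $\|r^0\|_*\le K$. Choose $T$ so large that $[r_1^0-1,r_n^0+1]\subset J_t$ for $t\le-T$. For such $t$ let
\[
\mathsf e'(t)=\sup_{y\in J_t}\Big|\sum_j\frac\theta{y+r_j^0}-v_t+\bar U_t(y)\Big| .
\]
By \eqref{quant} and part 1 of Proposition~\ref{prop:gauss}, its expectation on our event is at most $C\sum_jj^{-1/4}(t^2+j^{2/3})^{-2}\le C|t|^{-7/4}$.

Put $\Delta=\max(\Delta^+,-\Delta^-)$. In part 1 of Lemma~\ref{lem:comp} we may drop $\Delta^+$ from the denominators if it is positive, and $\Delta^-$ if it is negative. This gives
\[
\dot\Delta+\omega\Delta\le\mathsf e+\mathsf e'+Ct^{-2}
\]
as long as all $r_i$ lie in $J_t$ and $r_1^0>\Delta$. These conditions hold whenever $\Delta\le1$. They also hold near $t=-\infty$, where $e^{\omega t}r_i$ and $e^{\omega t}r_i^0$ both tend to $w/2$. Hence $\Delta(t)$ is at most the integral of the right-hand side over $(-\infty,t]$, as long as this integral is below $1$. At $t=-T$ the integral has expectation at most $CT^{-1/2}$. This proves the second statement.

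Next consider $[-T,0]$. If $\Delta^+$ lies between a large constant and $\varrho/2$, the extremal particle is in $J_t$. Then $\dot\Delta^+\le\mathsf e+C$ by \eqref{up}, so $\sup\Delta^+$ is tight. Part 2 of Lemma~\ref{lem:comp}, \eqref{low} and $U_i\ge0$ now give $\dot\Delta^-\ge-\mathsf e-C$ whenever $\Delta^-<-|r^0_{i_0}|$. So $\inf\Delta^-$ is tight as well. This proves rigidity for $t\le0$, and time reversal gives it for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Put $s=(e^{2\omega t}-1)/2\omega\in[s_0,0]$, where $s_0=-1/2\omega$. Write $v=v_0$ and $u=w/2$. The process $x(s)=e^{2\omega t}r(t)^2$ starts from $(u^2,\dots,u^2)$. It is the Doob transform of \eqref{sde} by $e^{-nv^2s/2}h(v^2x)$.

\emph{Step 1: the dual particles.} Let $\mathcal L_x$ be the generator of \eqref{sde}. Let $\mathcal L_\xi$ be $\theta$ times the generator for $M$ particles with the parameters $4/\beta$ and $\alpha'=(\alpha+1)/\theta-1>-1$. For $\Pi=\prod_{i,j}(x_i+\xi_j)$, both $\mathcal L_x\Pi/\Pi$ and $\mathcal L_\xi\Pi/\Pi$ are equal to
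\[
\sum_{i,j}\frac{2(\alpha+1)}{x_i+\xi_j}+\sum_i\sum_{j<j'}\frac{4x_i}{(x_i+\xi_j)(x_i+\xi_{j'})}+\sum_j\sum_{i<i'}\frac{4\theta\xi_j}{(x_i+\xi_j)(x_{i'}+\xi_j)} .
\]
The generators preserve symmetric polynomials of bounded degree. So the two semigroups also agree on $\Pi$.

Let $\mu_s$ be the probability measure proportional to $\prod\xi_j^{\alpha'}e^{-\epsilon_s\xi_j}\prod_{j<j'}|\xi_j-\xi_{j'}|^{2/\theta}$, where
\[
1/\epsilon_s=4\theta M/v^2-2\theta(s-s_0).
\]
Its density with respect to the reversible weight is space-time harmonic for $\mathcal L_\xi$. By reversibility, $h_s^M(x)=\int\Pi\ud\mu_s$ is then space-time harmonic for $\mathcal L_x$. Kaneko's formula \cite{Kan}, in its Laguerre form \cite{BF}, states that $h^M_s$ is a constant multiple of
\[
\epsilon_s^{-nM}\,{}_1F_1\big(-M;\alpha+1+(n-1)\theta;-\theta\epsilon_sx\big).
\]
For fixed $n$ and $M\to\infty$, after normalization, this converges with its derivatives to $e^{-nv^2s/2}h(v^2x)$.

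Run $x$ with the Doob transform by $h^M$. Given $x(s)$, sample $\xi$ from the law proportional to $\Pi\ud\mu_s$. The extra drift of $\sqrt{x_i}$ is then
\begin{equation}\label{field}
\E\big[F_s(\sqrt{x_i})\bigm|x(s)\big],\qquad F_s(y)=\sum_{j=1}^M\frac{2y}{y^2+\xi_j}.
\end{equation}
In particular $U_i\ge0$. By duality and reversibility, the marginal law of $\xi$ is that of a Markov process at time $s$. This process has the generator $\mathcal L_\xi-4\theta\epsilon_s\sum\xi_j\partial_j$, and its initial law is proportional to $\prod(u^2+\xi_j)^n\ud\mu_{s_0}$.

Define $\bar F_s$ by $\bar U_t(y)=e^{\omega t}\bar F_s(e^{\omega t}y)$. We shall prove that, for a large constant $C_0$, for $y_1\ge C_0+s^2/8$ and for $M$ large depending on $n$,
\begin{equation}\label{goal}
\E\sup_{y_1\le y\le4\varrho}|F_s(y)-\bar F_s(y)|\le Cy_1^{-3/4}.
\end{equation}
If $y_*$ is large, then $e^{\omega t}y_t\ge C_0+s^2/8$. So \eqref{field}, \eqref{goal} and Fatou's lemma give $\E\,\mathsf e(t)\le Ce^{\omega t}(1+|s|)^{-3/2}\le C(1+|t|)^{-3/2}$, as required.

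\emph{Step 2: characteristics.} Let $\Sigma(y)=\sum_j(y^2+\xi_j)^{-2}$. Apply It\^o's formula to $\sum\log(y^2+\xi_j)$ and differentiate in $y$. This gives
\begin{equation}\label{burgers}
\mathrm dF=\big(F\,\partial_yF+O(y\Sigma+\epsilon_sF)\big)\ud s+\mathrm d\mathcal M,\qquad\mathrm d\langle\mathcal M\rangle\le C\Sigma\ud s .
\end{equation}
The function $F/y$ decreases and $yF$ increases. Moreover
\begin{equation}\label{Sigma}
y^2\Sigma(y)\le\frac{F(y)}y,\qquad y^2\Sigma(y)\le C\Big(\frac{F(y)}y-\frac{F(y')}{y'}\Big)\quad\text{for }y'\ge\tfrac32y .
\end{equation}

From its explicit form, $\bar F_s$ takes the value $p$ at $y=\mathcal Z(p)-sp$, where
\[
\mathcal Z(p)=\frac{n\theta}{v-p}-u+s_0p=O(1)+O(\omega p)+\frac{n\theta p^2}{v^2(v-p)} .
\]
We take $p_*\le p\le0.95v$, with a large constant $p_*$. In this range $\mathcal Z\asymp p^2$ and $\mathcal Z'\asymp p$, and at its upper end $\mathcal Z>5\varrho$.

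For such $p$ let $Y_s$ solve $\dot Y=-F_s(Y)$, starting from $\mathcal Z(p)-s_0p$. Put $P_s=F_s(Y_s)$ and $Z_s=Y_s+sP_s$. Then $\mathrm dP$ consists of the error terms in \eqref{burgers}, and $\mathrm dZ=s\ud P$. Call this characteristic \emph{good} at time $s$ if
\begin{equation}\label{good}
|P_s-p|\le\frac{p^{-1/2}}{p+|s|},\qquad|Z_s-\mathcal Z(p)|\le p^{-1/2}.
\end{equation}
In that case $Y_s$ is within $2p^{-1/2}$ of $\mathcal Z(p)-sp\asymp p(p+|s|)$.

Suppose that the characteristic $p$ is good and, if $p\le v/4$, that the characteristic $2p$ is good too. Then
\[
Y_s\Sigma(Y_s)\le C(p+|s|)^{-3}.
\]
For $p>v/4$ this follows from the first bound in \eqref{Sigma}. For $p\le v/4$ it follows from the second, because $Y/P=|s|+Z/P$ and $Z/P\asymp p$ on both characteristics. For large $M$ the term $\epsilon_sF$ obeys the same bound.

Stop when this assumption first fails. The accumulated drifts and quadratic variations up to time $s$ are then at most
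\[
C(p+|s|)^{-2}\ \text{ and }\ Cp^{-1}(p+|s|)^{-3}\quad\text{for }P,\qquad Cp^{-1}\ \text{ and }\ Cp^{-2}\quad\text{for }Z .
\]
Use the exponential martingale inequality on dyadic ranges of $p+|s|$. Except with probability $Ce^{-cp}$, the increments of $P$ and $Z$ are at most a quarter of the bounds in \eqref{good}. By Proposition~\ref{prop:lag}, so are the initial errors, except with probability $C_mp^{-m}$ for any $m$. Downward induction over $p,2p,4p,\dots$ shows that the characteristic $p$ is good throughout $[s_0,0]$ with probability at least $1-C_mp^{-m}$.

\emph{Step 3: proof of \eqref{goal}.} Consider a net of values $p$ with spacing of order $p^{-2}$. Suppose that $y$ lies between two neighbouring good characteristics. Their positions have ratio $1+O(p^{-5/2})$. Since $F/y$ is monotone, $F_s(y)=p+O(p^{-3/2})$. The same holds for $\bar F_s(y)$, because $\mathcal Z'\ge cp$. For $y\ge s^2/8$ we have $p\asymp\sqrt y$. A union bound now shows, for every $y_2\in[y_1,4\varrho]$, that
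\[
|F_s(y)-\bar F_s(y)|\le Cy^{-3/4}\quad\text{for all }y\in[y_2,4\varrho]
\]
with probability at least $1-C_my_2^{-m}$. On this event $F_s\le Cy_2^{3/2}$ on $[y_1,y_2]$, since $yF$ increases. Summing over dyadic $y_2$ gives \eqref{goal}, apart from the event that the estimate fails even for $y_2=4\varrho$.

That event has probability $O(\varrho^{-m})$, and the supremum in \eqref{goal} is always at most $4\varrho F_s(4\varrho)+Cv$. So a polynomial bound on $\E F_s(y)^2$ suffices. Integrate by parts in the conditional law of $\xi$ given $x$, with the vector field $\xi_j/(y^2+\xi_j)$. The terms coming from $\Pi$ are non-negative. Dropping them gives $\E F^2\le4\theta\epsilon_sM+C\,\E F/y$, and hence $\E F_s(4\varrho)^2\le Cv^2$.
\end{proof}

\appendix
\section{Estimates for the Gaussian and Laguerre ensembles}

We write $\|\cdot\|_m$ for the $L^m$ norm.

\begin{proposition}\label{prop:gauss}
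\begin{enumerate}
\item We have $\|\lambda_i^0(t)-\gamma_i\|_m\le C_m\hat\imath^{-1/4}$, where $\hat\imath=\min(i,n+1-i)$.
\item The laws $\P$ are rigid and converge.
\item For every $A$ we have $\liminf\P(\inf_\R r_1>A)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use two results of Bourgade, Mody and Pain \cite{BMP}, which hold for all $\beta>0$. In our units, the Stieltjes transforms of $\sum\delta_{\lambda^0_i}$ and $\rho$ differ by at most $C_m/\Im z$ in $L^m$, for $\Re z\in[0,2\varrho]$ and $n^{-1}\le\Im z\le c\varrho$. Also, a particle lies at distance more than $y\le\varrho$ from $[0,2\varrho]$ with probability at most $Ce^{-cy^{3/4}}$.

Together these bound all moments of the number of particles outside $[0,2\varrho]$. Apply Pleijel's inversion formula along a contour from $\ii$ to $y+\ii(1+y)^{-1/2}$ which crosses at height $c(1+y)$. It shows that the counting function at $y\le3\varrho/2$ differs from $\rho([0,y])$ by at most $C_m\log(2+y)$ in $L^m$. The density of $\rho$ at $\gamma_i$ is of order $i^{1/3}$ for $i\le(n+1)/2$. Part 1 follows, using symmetry for the other indices.

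By reversibility, the increments of $\lambda_i^0$ are averages of the increments of a forward and a backward Brownian motion \cite{LZ}. They are therefore sub-Gaussian, uniformly in $i$ and $n$. This gives tightness, and the limit is identified in \cite{GXZ,HZ}. A time net of mesh $\hat\imath^{-1/2}$ gives
\[
\E\sup_{[0,1]}|\lambda_i^0-\gamma_i|^8\le C\hat\imath^{-3/2}.
\]
Summing over $i$ and over unit time intervals proves rigidity.

By the maximum principle, $\lambda_1^0$ is an increasing function of the increments of the noise. Events of the form $\{\inf_Ir_1>A\}$ are therefore positively correlated \cite{Bar}. For $I=\{|t|\ge T\}$ with large $T$, the probability is at least $1/2$ by rigidity. For a sufficiently short interval $I\subset[-T,T]$, it is bounded below by the increment estimate, since the Tracy--Widom$_\beta$ law is unbounded in both directions \cite{RRV}. Covering $[-T,T]$ by finitely many such intervals proves part 3.
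\end{proof}

\begin{proposition}\label{prop:lag}
In the notation of Section~\ref{s:rigid}, for $y\ge C/\omega$ and every $m$,
\[
\limsup_{M\to\infty}\Big\|F_{s_0}(y)-v+\frac{n\theta}{u+y}\Big\|_m\le\frac{C_m}y .
\]
The bound holds for large $M$ uniformly over $y$ in bounded sets.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $\alpha'=0$.} The density of the ordered $\xi_j$ is multivariate totally positive of order two. So multiplying the one-particle weight by an increasing function increases the law stochastically \cite{KR}. Fix $j_0\ge\theta|\alpha'|/2$. Conditioning on the lowest $j_0$ particles multiplies the weight of the others by $\prod_{j\le j_0}(\xi-\xi_j)_+^{2/\theta}$, and this factor divided by $\xi^{|\alpha'|}$ is increasing.

Hence, after discarding $j_0$ particles, our ensemble is bounded stochastically on both sides by ensembles with $\alpha'=0$ and $M$ or $M\pm j_0$ particles. Each particle contributes at most $2/y$ to $F$. So we may take $\alpha'=0$.

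Then $\zeta_j=u^2+\xi_j$ form the Laguerre ensemble with the weight $\zeta^ne^{-\epsilon\zeta}$ and repulsion $2/\theta$, conditioned on $\zeta_1>u^2$. Here $\epsilon M\to v^2/4\theta$. As $M\to\infty$, the lower edge of its equilibrium measure tends to $E=(n\theta/v)^2$, and $\sqrt E-u=O(1)$. By the hard-to-soft edge transition of Ram\'irez and Rider \cite{RR}, the variable $(E-\zeta_1)/\varrho$ converges, as $M\to\infty$ and then $n\to\infty$, to a positive multiple of a Tracy--Widom$_{4/\beta}$ variable. So the conditioning has probability bounded below.

\emph{Step 2: the loop equation.} We follow the moment method of \cite{BMP} for the unconditioned ensemble. Let $\mathsf s(z)=\sum(\zeta_j-z)^{-1}$ and $\eta=\Im z>0$. Let $\mathsf m_\pm$ be the roots of
\[
z\mathsf m^2-\theta(n-\epsilon z)\mathsf m+\theta\epsilon M=0,
\]
with $\mathsf m_+$ the Stieltjes transform of the equilibrium measure. Then $\Im\mathsf m_-\le0$, because $\mathsf m_-=\theta\epsilon M/(z\mathsf m_+)$. Put $\Gamma=|\mathsf m_+-\mathsf m_-|$ and $\Lambda=(\mathsf s-\mathsf m_+)(\mathsf s-\mathsf m_-)$. Integration by parts gives
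\[
\E\big[(\Lambda-(1-\theta)\mathsf s')G\big]=\theta\,\E\sum_j\frac{\zeta_j}{z(\zeta_j-z)}\,\partial_jG .
\]
Take $G=\Lambda^{m-1}\bar\Lambda^m$. The coefficients on the right are at most $2/\eta$ in modulus. Also $\sum|\zeta_j-z|^{-2}=\Im\mathsf s/\eta$, and both $\Im\mathsf s$ and $|\mathsf s-\mathsf m_\pm|$ are at most $\Gamma+|\Lambda|^{1/2}$. Young's inequality now yields
\begin{equation}\label{loop}
\|\Lambda\|_{2m}\le C_m(\Gamma/\eta+\eta^{-2}).
\end{equation}

As $M\to\infty$, we have $\mathsf m_\pm\to\frac{n\theta}{2E}(1\pm\sqrt{1-z/E})^{-1}$. If $\Re z\ge E-C\eta$, it follows that $\Im\mathsf m_-\le-c\Gamma$ for large $M$. Then $|\mathsf s-\mathsf m_-|\ge c(\Gamma+|\mathsf s-\mathsf m_+|)$, and \eqref{loop} gives
\begin{equation}\label{ll}
\|\mathsf s-\mathsf m_+\|_m\le C_m/\eta .
\end{equation}
Both bounds survive the conditioning.

\emph{Step 3: passing to the real axis.} Let $E'=\min(u^2,E)-\varrho$. Under the conditioning, $(z-E'-\varrho)(\mathsf s-\mathsf m_+)$ is bounded and analytic for $\Re z\le E'$. We claim that on the line $\Re z=E'$ its $L^m$ norm is at most $C_m$ in the limit $M\to\infty$.

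For $|\eta|\ge\varrho$ this is \eqref{ll}. For $|\eta|\le\varrho$ we use
\[
|\mathsf s(E'+\ii\eta)-\mathsf s(E'+\ii\varrho)|\le C\Im\mathsf s(E'+\ii\varrho),
\]
the same bound for $\mathsf m_+$, and $\Im\mathsf m_+(E'+\ii\varrho)\le C/\varrho$. This proves the claim.

For large $\eta$, \eqref{loop} and the trivial bound $M/\eta$ give $\|\mathsf s\|_m+|\mathsf m_+|\le C_{m,n}\eta^{-1/2}$, uniformly in $M$. So we may let $M\to\infty$ in the Poisson integral over the line. It shows that the same bound $C_m$ holds in the half-plane.

Take $z=u^2-y^2$ with $y\ge C/\omega$. Then $F_{s_0}(y)=2y\,\mathsf s(z)$ is within $C_m/y$ in $L^m$ of
\[
\frac{vy}{\sqrt E+\sqrt{E-u^2+y^2}}=v-\frac{n\theta}{u+y}+O\Big(\frac v{y^2}\Big).
\]
Since $v/y\le C$, this completes the proof.
\end{proof}

\end{document}
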